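\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\Gy}{\Gamma_{\uy}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On the kernel of the Clifford-Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bie and Xu showed that the Clifford-Fourier kernel $e^{\frac{i\pi}{2}\Gy}e^{-i\la\ux,\uy\ra}$ on $\mR^m$ is a finite sum of Bessel functions for even $m$, and that for odd $m$ it arises by differentiation from a single integral. We give a short proof. The coefficients of the kernel with respect to $1$ and $\uy\,\ux$ are determined by two scalar equations of first order, and one differentiation turns the equations for dimension $m$ into those for dimension $m+2$. No expansion in spherical harmonics or monogenics and no integral transform is needed. As an application, the polynomial bound for the kernel is extended to odd dimensions.
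\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Up to a constant factor, the Fourier transform on $\mR^m$ is the exponential $e^{\frac{i\pi}{4}(\Delta-|\ux|^2)}$. On functions with values in a Clifford algebra it acts on each component separately. Brackx, De Schepper and Sommen \cite{BDS1} obtained a transform that mixes the components by adding to the exponent a multiple of the operator
\begin{equation}\label{Gamma}
\Gy:=-\sum_{j<k}e_je_k(y_j\partial_{y_k}-y_k\partial_{y_j})=-\sum_{j\ne k}e_je_k\,y_j\partial_{y_k}.
\end{equation}
The result is the Clifford-Fourier transform, whose kernels are
\[
K_\pm(x,y)=e^{\mp\frac{i\pi}{2}\Gy}e^{-i\la\ux,\uy\ra}.
\]

These kernels were found for $m=2$ in \cite{BDS2}, and \cite{BDS3} gives an iterative procedure for even $m$. The general answer is the main result of De Bie and Xu \cite{DBX}. For even $m$ the kernel is an explicit finite sum of Bessel functions \cite[Theorem 4.3]{DBX}. For odd $m$ it is obtained by differentiation from dimension three, where it is given by single integrals of Bessel functions. Their proof expands the plane wave in Gegenbauer polynomials and Bessel functions, splits each term into monogenic components, reads off a recursion in $m$ from the resulting series, and then treats the series in the lowest dimensions. De Bie and De Schepper \cite{DBDS} extended this method to the fractional kernel $e^{i\beta\Gy}e^{-i\la\ux,\uy\ra}$.

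Two other approaches are known. Craddock and Hogan \cite{CH} regard $\beta$ as time and solve wave-type problems on spheres. This gives the fractional kernel for $m=2,4$ and a means of computing it in higher even dimensions. The shortest derivation of the finite sum that we know is due to Constales, De Bie and Lian \cite{CDL}. They take a Laplace transform in an auxiliary variable, rewrite it in terms of two Cauchy kernels, apply $e^{i\beta\Gy}$ through the monogenic Taylor expansion, and transform back, treating the two parities of $m/2$ separately.

Our purpose is to prove the result of De Bie and Xu by elementary calculus. We write the fractional kernel as $f-\uy\,\ux\,g$ with scalar $f$ and $g$. Its evolution in $\beta$ is then a first order system whose coefficients are affine in $s=\la\ux,\uy\ra$. For this reason the derivative of the system with respect to $s$ is, after removing a factor $e^{i\beta}$, the same system with $m$ replaced by $m+2$. For $m=2$ the solution is an exponential, and the finite sum results from differentiating it $(m-2)/2$ times (see Theorem \ref{even}). All that we need from Clifford analysis is the action of $\Gy$ on linear functions, and all that we need about Bessel functions is their power series. The odd dimensions follow from the even ones by polynomial interpolation in $m$ (see Theorem \ref{odd}).

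Several ingredients have appeared before. The use of $\beta$ as time comes from \cite{CH}, and raising the dimension of a wave equation by a differentiation is a classical device. The recursion in $m$ is also known: see \cite[Lemma 3.3]{DBX}, \cite[Section 3]{DBDS} and the generating function in \cite{CDL}, where the basis $1$, $\uy\,\ux$ occurs as well. In those three papers, however, the recursion becomes visible only after the kernel has been computed in every dimension, as a series or as a Laplace transform. The new point is that it follows directly from the definition, so that this computation can be omitted.

Section \ref{prelim} fixes the notation, and section \ref{system} contains the system and the recursion. The proof is completed in section \ref{seceven} for even $m$ and in section \ref{secodd} for odd $m$. Section \ref{further} is an application and plays no part in the proof. There we establish the bound for the kernel in odd dimensions, which was left open in \cite{DBX}.

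\section{Preliminaries}\label{prelim}

Let $m\ge2$ and $\lambda:=(m-2)/2$. We work in the complex algebra generated by $e_1,\dots,e_m$ subject to $e_je_k+e_ke_j=-2\delta_{jk}$, and write $\ux=\sum_jx_je_j$ for $x\in\mR^m$. Put
\[
s:=\la\ux,\uy\ra,\qquad z:=|\ux||\uy|,\qquad t:=\sqrt{z^2-s^2},
\]
\[
b:=\ux\wedge\uy=\sum_{j\neq k}e_je_k\,x_jy_k,\qquad u:=-\uy\,\ux=s+b .
\]
Since $(s+b)(s-b)=\uy\,\ux\,\ux\,\uy=z^2$, we have
\begin{equation}\label{alg}
b^2=-t^2,\qquad bu=su-z^2 .
\end{equation}
From \eqref{Gamma} and $e_k^2=-1$ we get $\Gy\uy=(m-1)\uy$ and
\begin{equation}\label{lin}
\Gy s=b,\qquad \Gy u=(m-1)u,\qquad \Gy z^2=0 .
\end{equation}
Moreover, $\Gy(gF)=(\Gy g)F+g\,\Gy F$ whenever $g$ is scalar-valued.

The normalized Bessel function is an entire function of $t^2$:
\[
\tJ_\alpha(t):=t^{-\alpha}J_\alpha(t)=\sum_{k=0}^\infty\frac{q^k}{2^{\alpha+k}\,k!\,\Gamma(\alpha+k+1)},\qquad q=-\frac{t^2}{2}=\frac{s^2-z^2}{2}.
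\]
The series shows that $d\tJ_\alpha/dq=\tJ_{\alpha+1}$ and that
\begin{equation}\label{half}
\cos t=\sqrt{\pi/2}\;\tJ_{-1/2}(t),\qquad \frac{\sin t}{t}=\sqrt{\pi/2}\;\tJ_{1/2}(t).
\end{equation}
Throughout, $\partial_s$ and a prime denote the derivative in $s$ with $z$ held fixed. Replacing $s$ by $s+h$ adds $sh+h^2/2$ to $q$. By Taylor's formula it therefore turns $\tJ_\alpha(t)$ into $\sum_j(sh+h^2/2)^j\tJ_{\alpha+j}(t)/j!$, and the coefficient of $h^n$ gives
\begin{equation}\label{deriv}
\partial_s^n\tJ_\alpha(t)=\sum_{\ell=0}^{\lfloor n/2\rfloor}\frac{n!}{2^\ell\,\ell!\,(n-2\ell)!}\,s^{n-2\ell}\,\tJ_{\alpha+n-\ell}(t).
\end{equation}

\begin{defn}
For $\beta\in\mC$ we put
\[
K_\beta(x,y):=e^{i\beta\Gy}e^{-is}=\sum_{n=0}^\infty\frac{(i\beta)^n}{n!}\,\Gy^n e^{-is},\qquad K_\mp:=K_{\pm\pi/2}.
\]
\end{defn}

\begin{rem}
Our proof will show that this series converges locally uniformly. On each sphere $|\uy|=\mathrm{const}$, the projection onto the spherical harmonics of a given degree commutes with $\Gy$ and can be taken inside the sum. Hence $K_\beta$ is also what one gets by applying $e^{i\beta\Gy}$ to each harmonic component of $e^{-is}$, as is done in \cite{DBX}.
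\end{rem}

\section{Differential equations for the kernel}\label{system}

Let $f$ and $g$ be scalar functions of $s$ and $z^2$. By \eqref{lin} and \eqref{alg},
\begin{equation}\label{action}
\begin{split}
\Gy(f+ug)&=f'b+g'bu+(m-1)ug\\
&=-(sf'+z^2g')+u\,\big(f'+sg'+(m-1)g\big).
\end{split}
\end{equation}
This leads us to the initial value problem
\begin{equation}\tag{$S_m$}
\begin{aligned}
\partial_\beta f&=-i\,(sf'+z^2g'), &\qquad f|_{\beta=0}&=e^{-is},\\
\partial_\beta g&=i\,\big(f'+sg'+(m-1)g\big), & g|_{\beta=0}&=0 .
\end{aligned}
\end{equation}
By a \emph{solution} we mean a pair of entire functions of $(\beta,s,z^2)\in\mC^3$ satisfying these equations. The equations prescribe every derivative in $\beta$ at $\beta=0$, so there is at most one solution. We denote it by $(f_m,g_m)$; it is constructed in section \ref{explicit}.

\begin{lem}\label{identify}
If $(f,g)$ solves $(S_m)$, then $K_\beta=f+ug$ in dimension $m$.
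\end{lem}

\begin{proof}
The function $F=f+ug$ is entire in $(\beta,x,y)$, and $\partial_\beta F=i\Gy F$ by \eqref{action}. Hence $\partial_\beta^nF|_{\beta=0}=(i\Gy)^ne^{-is}$, and the series defining $K_\beta$ is the Taylor series of $F$ in $\beta$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{shift}
If $(f,g)$ solves $(S_m)$, then $ie^{i\beta}(f',g')$ solves $(S_{m+2})$.
\end{lem}

\begin{proof}
Differentiating $(S_m)$ with respect to $s$ gives
\begin{align*}
\partial_\beta f'+if'&=-i\,(sf''+z^2g''),\\
\partial_\beta g'+ig'&=i\,\big(f''+sg''+(m+1)g'\big).
\end{align*}
Now multiply by $ie^{i\beta}$. The initial values are preserved because $i\partial_se^{-is}=e^{-is}$.
\end{proof}

\section{Explicit formulas for the kernel}\label{explicit}

\subsection{The case $m$ even}\label{seceven}

\subsubsection{The case $m=2$}
Here $s$, $b$ and the coefficients of $\Gy$ lie in the commutative algebra generated by $e_1e_2$, so $\Gy$ obeys the usual chain rule. By \eqref{lin} we have $\Gy s=b$ and $\Gy b=u-b=s$. Thus $F=\exp(-is\cos\beta+b\sin\beta)$ satisfies
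\[
\partial_\beta F=(is\sin\beta+b\cos\beta)F=i\Gy F,\qquad F|_{\beta=0}=e^{-is}.
\]
As $b^2=-t^2$ and $b=u-s$, we can write $F=f_2+ug_2$ with the entire functions
\begin{equation}\label{two}
(f_2,g_2)=e^{-is\cos\beta}\Big(\cos at-s\,\frac{\sin at}{t},\ \frac{\sin at}{t}\Big),\qquad a:=\sin\beta .
\end{equation}
For $-z<s<z$ the elements $1$ and $u$ are linearly independent, so \eqref{action} shows that this pair satisfies $(S_2)$ there. By analyticity it does so everywhere.

\subsubsection{The case $m>2$}
We can now prove the formula of De Bie and Xu.

\begin{thm}[{\cite[Theorem 4.3]{DBX}}]\label{even}
Let $m=2\lambda+2>2$ be even. Then
\[
K_-(x,y)=(-1)^{m/2}\sqrt{\frac\pi2}\,\Big(A^*_\lambda(s,t)+B^*_\lambda(s,t)+(\ux\wedge\uy)\,C^*_\lambda(s,t)\Big),
\]
where
\begin{align*}
A^*_\lambda(s,t)&=\sum_{\ell=0}^{\lfloor(\lambda-1)/2\rfloor}\frac{\lambda!}{2^\ell\,\ell!\,(\lambda-1-2\ell)!}\,s^{\lambda-1-2\ell}\,\tJ_{\lambda-\ell-1/2}(t),\\
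B^*_\lambda(s,t)&=-\sum_{\ell=0}^{\lfloor\lambda/2\rfloor}\frac{\lambda!}{2^\ell\,\ell!\,(\lambda-2\ell)!}\,s^{\lambda-2\ell}\,\tJ_{\lambda-\ell-1/2}(t),\\
C^*_\lambda(s,t)&=-\sum_{\ell=0}^{\lfloor\lambda/2\rfloor}\frac{\lambda!}{2^\ell\,\ell!\,(\lambda-2\ell)!}\,s^{\lambda-2\ell}\,\tJ_{\lambda-\ell+1/2}(t).
\end{align*}
\end{thm}

\begin{proof}
By Lemma \ref{shift}, $(f_m,g_m)=(ie^{i\beta}\partial_s)^\lambda(f_2,g_2)$. Take $\beta=\pi/2$. Then Lemma \ref{identify}, formula \eqref{two} and the Leibniz rule give
\begin{equation}\label{compact}
\begin{split}
(-1)^\lambda K_-&=\partial_s^\lambda\Big(\cos t-s\,\frac{\sin t}{t}\Big)+u\,\partial_s^\lambda\frac{\sin t}{t}\\
&=-\lambda\,\partial_s^{\lambda-1}\frac{\sin t}{t}+\partial_s^\lambda\cos t+(u-s)\,\partial_s^\lambda\frac{\sin t}{t}.
\end{split}
\end{equation}
By \eqref{half} and \eqref{deriv}, the three terms are $-\sqrt{\pi/2}$ times $A^*_\lambda$, $B^*_\lambda$ and $(\ux\wedge\uy)\,C^*_\lambda$, respectively.
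\end{proof}

\begin{rem}
Other values of $\beta$ give $K_+$ and the fractional kernels of \cite{CH,DBDS} in the same way.
\end{rem}

\subsection{The case $m$ odd}\label{secodd}

Now $\lambda$ is not an integer. To give a meaning to $(ie^{i\beta}\partial_s)^\lambda$, we shall write \eqref{two} as a superposition of exponentials in $s$. The weights are
\[
W_0(a,r):=J_0\big(z\sqrt{a^2-r^2}\big),\qquad W_1(a,r):=z^2\tJ_1\big(z\sqrt{a^2-r^2}\big).
\]
They are entire in $(a,r,z^2)$, with $\partial_aW_0=-aW_1$ and $\partial_rW_0=rW_1$. Powers of $r$ are taken with $0\le\arg r\le\pi$, so that $r^\lambda=e^{i\pi\lambda}|r|^\lambda$ for $r<0$.

\begin{lem}\label{integral}
For every $m\ge2$ the problem $(S_m)$ has a solution, and at $\beta=\pi/2$
\[
f_m=e^{-s}-\frac12\int_{-1}^1r^\lambda e^{-sr}(1+r)W_1(1,r)\,dr,\qquad
g_m=\frac12\int_{-1}^1r^\lambda e^{-sr}W_0(1,r)\,dr .
\]
\end{lem}

\begin{proof}
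The mean of $e^{i\la\xi,\omega\ra}$ over the unit sphere of $\mR^3$ is $\sin|\xi|/|\xi|$. Take $\xi=a(z,0,is)$ with $a$, $z$ and $is$ real, and average first over the circles $\omega_3=r/a$. This gives the classical formula
\[
\frac{\sin at}{t}=\frac12\int_{-a}^ae^{-sr}W_0\,dr,
\]
which extends to complex $a,s,z$ by analyticity. Applying $\partial_a-s$ and integrating by parts, we find
\[
\cos at-s\,\frac{\sin at}{t}=e^{-sa}-\frac12\int_{-a}^ae^{-sr}(a+r)W_1\,dr .
\]
Insert both formulas in \eqref{two}, and join $-a$ to $a$ by the path $r=i(e^{-i\beta\tau}-\cos\beta)$, $-1\le\tau\le1$. With
\[
E_\tau:=\exp(-ise^{-i\beta\tau}),\qquad R_\tau:=\frac12\,\frac{dr}{d\tau}\,\big(-(a+r)W_1,\ W_0\big),
\]
we see that $(f_2,g_2)$ is the case $\lambda=0$ of the pair of entire functions
\[
\Phi_\lambda:=(E_1,0)+\int_{-1}^1e^{i\lambda\beta(1-\tau)}E_\tau R_\tau\,d\tau .
\]

Since $R_\tau$ does not depend on $s$ and $ie^{i\beta}\partial_sE_\tau=e^{i\beta(1-\tau)}E_\tau$, we have $ie^{i\beta}\partial_s\Phi_\lambda=\Phi_{\lambda+1}$. By Lemma \ref{shift}, $\Phi_\lambda$ solves $(S_{2\lambda+2})$ for $\lambda=0,1,2,\dots$. Each Taylor coefficient of $\Phi_\lambda$ at $\beta=0$ is a polynomial in $\lambda$. Comparing powers of $\beta$ in $(S_{2\lambda+2})$ therefore yields polynomial identities in $\lambda$. They hold for all nonnegative integers, hence for all $\lambda$.

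Finally, for $\beta=\pi/2$ the path is the upper unit semicircle, and on it $E_\tau=e^{-sr}$ and $e^{i\lambda\beta(1-\tau)}=r^\lambda$. Cauchy's theorem moves the path to $[-1,1]$.
\end{proof}

\begin{thm}\label{odd}
For $m\ge3$ one has $K_-(x,y)=A_\lambda+B_\lambda+(\ux\wedge\uy)\,C_\lambda$, where
\begin{align*}
A_\lambda&=\frac\lambda2\int_{-1}^1r^{\lambda-1}e^{-sr}J_0\big(z\sqrt{1-r^2}\big)\,dr,\\
B_\lambda&=\frac{e^{-s}+e^{i\pi\lambda}e^{s}}{2}-\frac{z^2}{2}\int_{-1}^1r^{\lambda}e^{-sr}\tJ_1\big(z\sqrt{1-r^2}\big)\,dr,\\
C_\lambda&=\frac12\int_{-1}^1r^{\lambda}e^{-sr}J_0\big(z\sqrt{1-r^2}\big)\,dr .
\end{align*}
In particular, the kernel in dimension three is given by a single integral, and for $m=2n+3$
\begin{equation}\label{oddrec}
A_\lambda=(m-2)(-\partial_s)^nA_{1/2},\quad B_\lambda=(-\partial_s)^nB_{1/2},\quad C_\lambda=2(-\partial_s)^{n+1}A_{1/2}.
\end{equation}
\end{thm}

\begin{proof}
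By Lemmas \ref{identify} and \ref{integral}, $K_-=(f_m+sg_m)+b\,g_m$ with $g_m=C_\lambda$. As $rW_1=\partial_rW_0$, an integration by parts gives
\[
-\frac12\int_{-1}^1r^\lambda e^{-sr}\,rW_1(1,r)\,dr=\frac{e^{i\pi\lambda}e^s-e^{-s}}{2}+A_\lambda-sg_m .
\]
Hence $f_m+sg_m=A_\lambda+B_\lambda$. Differentiation under the integral sign yields \eqref{oddrec}.
\end{proof}

\begin{rem}
With $w=s/z$ we have $\partial_s=z^{-1}\partial_w$, and \eqref{oddrec} becomes \cite[Theorem 4.4]{DBX}. In the preprint of that paper a factor $2$ is missing from the first and third relations; for the first this is seen by taking $m=3$. The integrals above are not those of \cite[Lemma 4.5]{DBX}. They agree with the representation of the same kernel obtained in \cite{CDL} by Laplace inversion.
\end{rem}

\section{A further property of the kernel}\label{further}

For even $m$, De Bie and Xu deduced from Theorem \ref{even} that the kernel is bounded by $c\,(1+|\ux|)^\lambda(1+|\uy|)^\lambda$. They left the odd case open \cite[Remarks 4.1 and 6.1]{DBX} (see also \cite{GJ}), and we do not know of a proof in the literature. Lemma \ref{integral} shows that the kernel in dimension $m$ is a derivative of order $1/2$ of the kernel in dimension $m-1$, which we can estimate by Marchaud's formula for fractional derivatives. Below, $|\cdot|$ is the Euclidean norm of the coefficients of a Clifford number, and $c$ denotes constants depending only on $m$.

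\begin{thm}
For every $m\ge2$ and all $x,y\in\mR^m$,
\[
|K_-(x,y)|\le c\,N^{(m-2)/2},\qquad N:=1+\frac{|\la\ux,\uy\ra|}{1+|\ux\wedge\uy|}\le(1+|\ux|)(1+|\uy|).
\]
\end{thm}

\begin{proof}
Fix $x$ and $y$, and with them $s$, $z$, $t=|b|$ and $u$. For $n\ge2$ and $\sigma\in\mC$ put
\[
k_n(\sigma):=f_n(\pi/2,\sigma,z^2)+u\,g_n(\pi/2,\sigma,z^2).
\]
Then $K_-=k_m(s)$, and $dk_n/d\sigma=-k_{n+2}$ by Lemma \ref{shift}.

Let $\gamma$ be the path that runs from $s$ to $0$ along the real axis and then to $-i\infty$ along the imaginary axis. On $\gamma$ the number $T=\sqrt{z^2-\sigma^2}$ is real, and
\[
T^2\ge t^2+|s-\sigma|^2=|u-\sigma|^2 .
\]
In particular $|\sigma|\le|s|+T\le N(1+T)$. The standard estimate $|\tJ_\alpha(T)|\le c_\alpha(1+T)^{-\alpha-1/2}$ for $T\ge0$ (see \cite[\S7.21]{W}) and \eqref{deriv} give
\[
|\partial_\sigma^j\tJ_\alpha(T)|\le c_{\alpha,j}\,N^j(1+T)^{-\alpha-1/2}.
\]
For even $n$, the function $k_n(\sigma)$ is given by \eqref{compact} with $(n-2)/2$, $\sigma$, $T$ in place of $\lambda$, $s$, $t$. Consequently
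\begin{equation}\label{evenbound}
|k_n(\sigma)|\le c_n\,N^{(n-2)/2},\qquad \sigma\in\gamma,\quad n\text{ even}.
\end{equation}
This settles the case of even $m$.

Let $m$ be odd. We have $\int_0^\infty(1-e^{-ph})h^{-3/2}dh=2\sqrt{\pi p}$ for $\operatorname{Re}p\ge0$. Taking $p=-ir$ and $\sigma=s-ih$, we obtain for real $r$
\[
r^{1/2}e^{-sr}=\frac1{2\sqrt\pi}\int_s^{s-i\infty}\frac{e^{-sr}-e^{-\sigma r}}{(\sigma-s)^{3/2}}\,d\sigma,\qquad -\pi\le\arg(\sigma-s)\le0 .
\]
Lemma \ref{integral} and Fubini's theorem then give
\[
k_m(s)=\frac1{2\sqrt\pi}\int_s^{s-i\infty}\frac{k_{m-1}(s)-k_{m-1}(\sigma)}{(\sigma-s)^{3/2}}\,d\sigma .
\]
By the same lemma $k_{m-1}$ is entire and bounded on vertical strips, so the path can be replaced by $\gamma$. If $h$ now denotes arc length on $\gamma$, then $|\sigma-s|\ge h/\sqrt2$. By \eqref{evenbound} for $n=m-1$ and $n=m+1$, the numerator has norm at most $c\,N^{\lambda-1/2}\min(1,Nh)$. We conclude that
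\[
|K_-|\le c\,N^{\lambda-1/2}\int_0^\infty\min(1,Nh)\,h^{-3/2}\,dh=4c\,N^\lambda. \qedhere
\]
\end{proof}

\end{document}
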